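\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[all]{xy}
\usepackage{a4}

\newtheorem{proposition}{\sc Proposition}[section]
\newtheorem{lemma}[proposition]{\sc Lemma}
\newtheorem{corollary}[proposition]{\sc Corollary}
\newtheorem{theorem}[proposition]{\sc Theorem}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Ktop}{{\rm K}^{\rm top}}
\newcommand{\HP}{{\rm HP}}
\newcommand{\Perf}{{\rm Perf}}
\newcommand{\End}{{\rm End}}
\newcommand{\Hom}{{\rm Hom}}

\begin{document}
\baselineskip=15pt
\title[The lattice conjecture for PI algebras]{The lattice conjecture\\ for algebras with a polynomial identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\normalsize
We show that the topological K-groups of a finitely generated complex algebra with a polynomial identity are finitely generated, and that the Chern character identifies their complexification with periodic cyclic homology. In particular, Blanc's lattice conjecture holds for noncommutative varieties that are finite over their centre, in every dimension and with no condition on ramification. In the proof, we compare different orders in a central simple algebra by realizing them as the diagonal corners of one block-matrix algebra. This reduces every truncating invariant of such algebras to its values on finite quotient stacks and, rationally and over any field, to its values on commutative domains.
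\end{abstract}
\maketitle
{\tableofcontents}

\section{Introduction}

The topological K-theory of a complex dg category $\mathcal{C}$, constructed by Blanc \cite{blanc}, comes with a Chern character
\begin{equation}\label{ch}
{\rm ch}:\Ktop_*(\mathcal{C})\otimes\CC\longrightarrow \HP_*(\mathcal{C})
\end{equation}
to periodic cyclic homology. For a smooth variety, this map is the comparison between Betti and de Rham cohomology. The \emph{lattice conjecture} of \cite{blanc} predicts that \eqref{ch} is an isomorphism whenever $\mathcal{C}$ is smooth and proper. It would provide the rational structure required by the noncommutative Hodge theory of \cite{kkp}. The same question is studied for categories that are neither smooth nor proper \cite{kon,es,khan}.

This paper answers that question for algebras satisfying a polynomial identity (\emph{PI algebras}). Our main result, Theorem~\ref{main}, says that, for every finitely generated complex PI algebra $A$,
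$$
\Ktop_n(A)\ \text{is finitely generated}\qquad\text{and}\qquad
\Ktop_n(A)\otimes\CC\ \cong\ \HP_n(A)
$$
in all degrees $n$. The algebra need not be Noetherian, finitely presented, or of finite global dimension. The theorem extends to connective dg algebras and to sheaves. Hence it proves the lattice conjecture for all smooth and proper categories $\Perf(X,\cA)$, where $\cA$ is a coherent sheaf of algebras on a variety $X$, and for their admissible subcategories (Corollary~\ref{sheaves}). We do not settle the conjecture for arbitrary smooth and proper dg categories.

The main difficulty comes from an order $A$ in a central simple algebra. Although $A$ is an Azumaya algebra over a dense open subset of the spectrum of its centre, localizing to that subset leaves a term with supports, to which d\'evissage need not apply. We therefore keep the base fixed and change the order. Any order $B$ with the same generic Brauer class fits, together with $A$, into a block-matrix algebra
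$$
\Lambda=\left(\begin{array}{cc}A&U\\ V&B\end{array}\right).
$$
If $p$ and $q$ are its diagonal idempotents and $E$ is either side of \eqref{ch}, the row and the column of the diagram
$$\xymatrix{
& E(B)\ar[d] & \\
E(A)\ar[r] & E(\Lambda)\ar[r]\ar[d] & E(\Lambda/\Lambda p\Lambda)\\
& E(\Lambda/\Lambda q\Lambda) &
}$$
are fibre sequences. Both quotient algebras have smaller dimension than $A$, so that we can argue by induction.

We use this construction in two ways. Combined with a transfer argument, it reduces $A$ to its centre, at the cost of passing to rational coefficients. This gives the isomorphism \eqref{ch}. Combined with a description of Brauer classes by cocycles with values in roots of unity, it reduces $A$ to a skew group algebra without introducing denominators. This gives finite generation. The passage from orders to arbitrary finitely generated PI algebras is made by excision along an ideal shared by a prime algebra and its trace ring. Theorem~\ref{reduction} states both reductions for all truncating invariants.

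Let us compare this with earlier work. Blanc \cite{blanc} treated varieties and finite-dimensional algebras. Konovalov \cite{kon} proved that $\Ktop$ is truncating, which is essential here, and obtained the lattice conjecture for proper connective dg algebras and for derived schemes. Quotient stacks were studied by Halpern-Leistner and Pomerleano \cite{hlp} and by Elmanto and Sosnilo \cite{es}, and Khan \cite{khan} covered derived Deligne--Mumford stacks.

For Azumaya algebras, Moulinos \cite{moul} identified $\Ktop$ with twisted K-theory, and Tabuada and Van den Bergh \cite{tvdb} showed that additive invariants agree with those of the centre once the rank is inverted. Our Proposition~\ref{centre} adapts the idea of the latter comparison to ramified orders. Replacing an order by a stack is also a known device, for instance for hereditary orders on curves \cite{ci}.

Finally, Kazhdan, Nistor and Schneider \cite{kns}, and then Baum and Nistor \cite{bn}, used the excision theorem of Cuntz and Quillen \cite{cq} to analyse the periodic cyclic homology of algebras that are finite over a finitely generated centre. Its finite dimensionality is known in that case from \cite{kns}. Our inductive use of excision follows theirs. What we add is the integral structure, and the extension to PI algebras that are not finite over their centre.

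\section{Truncating invariants}

Throughout, $k$ is a field and algebras are unital associative $k$-algebras. A finitely generated algebra is called \emph{affine}. Complexes are graded homologically, and a dg algebra is \emph{connective} if its homology vanishes in negative degrees.

\subsection{Excision and corners}

A \emph{localizing invariant} is a functor $E$ from small $k$-linear dg categories to a stable $\infty$-category that inverts Morita equivalences and takes exact sequences to fibre sequences. We write $E(A)$ for $E(\Perf(A))$, where $\Perf(A)$ is the category of perfect complexes of right modules. The invariant is \emph{truncating} if $E(A)\to E(H_0(A))$ is an equivalence for every connective dg algebra $A$. We call it \emph{rational} if every nonzero integer acts invertibly on its values.

We need the following theorem of Land and Tamme, in its $k$-linear form.

\begin{theorem}[{\cite[Section 3]{lt}}]\label{excision}
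Let $E$ be a truncating invariant.
\begin{enumerate}
\item If $N$ is a nilpotent ideal of an algebra $A$, then $E(A)\to E(A/N)$ is an equivalence.
\item If a homomorphism $f:A\to B$ maps an ideal $I$ of $A$ isomorphically onto an ideal of $B$, then the following square is cartesian:
$$\xymatrix{
E(A)\ar[r]\ar[d] & E(B)\ar[d]\\
E(A/I)\ar[r] & E(B/f(I)).
}$$
\end{enumerate}
\end{theorem}

From now until the end of Section~\ref{sec:red}, we fix a truncating invariant $E$ and a thick subcategory $\cT$ of its target. Thus $\cT$ is closed under shifts, cofibres and retracts. We say that an algebra $A$ is \emph{controlled} if $E(A)\in\cT$. The zero algebra is controlled, and so is every direct factor of a controlled algebra.

The next lemma follows from the standard description of the derived quotient by an idempotent \cite{drin,bcl}.

\begin{lemma}\label{corner}
For every idempotent $p$ of an algebra $\Lambda$, there is a fibre sequence
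\begin{equation}\label{cornerseq}
E(p\Lambda p)\longrightarrow E(\Lambda)\longrightarrow E(\Lambda/\Lambda p\Lambda)
\end{equation}
whose first map is induced by the bimodule $p\Lambda$. Consequently, if $\Lambda/\Lambda p\Lambda$ is controlled, then $\Lambda$ is controlled if and only if $p\Lambda p$ is.
\end{lemma}
\begin{proof}
The module $p\Lambda$ is projective with endomorphism algebra $p\Lambda p$. Hence tensoring with it embeds $\Perf(p\Lambda p)$ as a thick subcategory of $\Perf(\Lambda)$. The quotient is generated by the image of $\Lambda$, so it is Morita equivalent to the dg algebra $\Lambda'$ of endomorphisms of that image. As a complex, $\Lambda'$ is the cone of the multiplication map
$$
\Lambda p\otimes^{\mathbb{L}}_{p\Lambda p}p\Lambda\longrightarrow\Lambda .
$$
Therefore $\Lambda'$ is connective and $H_0(\Lambda')=\Lambda/\Lambda p\Lambda$. Since $E$ is localizing and truncating, we obtain \eqref{cornerseq}.
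\end{proof}

\subsection{Maps induced by bimodules}

An $A$-$\Lambda$-bimodule $M$ that is perfect over $\Lambda$ defines a functor $-\otimes^{\mathbb{L}}_AM:\Perf(A)\to\Perf(\Lambda)$, and hence a map
$$
E(M):E(A)\longrightarrow E(\Lambda).
$$
We use two properties of this construction. First, localizing invariants are additive, so a short exact sequence $0\to M'\to M\to M''\to0$ of such bimodules gives
\begin{equation}\label{additivity}
E(M)\simeq E(M')+E(M'').
\end{equation}
Second, if $M$ is the restriction of a $B$-$\Lambda$-bimodule along a homomorphism $A\to B$, then $E(M)$ factors through $E(B)$. The latter property will be combined with the following observation.

\begin{lemma}\label{retract}
Let $j:X\to Y$ be a map in the target of $E$. If $j$ factors through an object of $\cT$ and the cofibre of $j$ belongs to $\cT$, then $X\in\cT$.
\end{lemma}
\begin{proof}
Write $j$ as a composite $X\to T\to Y$ with $T\in\cT$. The projection $X\times_YT\to T$ has the same fibre as $j$, so $X\times_YT\in\cT$. The factorization gives a section of the other projection $X\times_YT\to X$. Hence $X$ is a retract of an object of $\cT$.
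\end{proof}

\section{Orders in central simple algebras}

In this section, $Z$ is a commutative affine domain with fraction field $K$, and $M_K:=M\otimes_ZK$ for any $Z$-module $M$. By a \emph{finite $Z$-algebra} we mean a $Z$-algebra that is finitely generated as a $Z$-module. A \emph{$Z$-order} is a torsion-free finite $Z$-algebra $A$ such that $A_K$ is a central simple $K$-algebra. We work under the following assumption, which will later be the induction hypothesis:
\begin{equation}\label{hyp}
\text{every finite $Z$-algebra killed by a nonzero element of $Z$ is controlled.}
\end{equation}

\subsection{Changing the order}

\begin{proposition}\label{change}
Assume \eqref{hyp}. Let $A$ and $B$ be $Z$-orders such that $A_K$ and $B_K$ have the same class in the Brauer group of $K$. Then $A$ is controlled if and only if $B$ is.
\end{proposition}
\begin{proof}
Write $A_K={\rm M}_a(D)$ and $B_K={\rm M}_b(D)$ for a central division $K$-algebra $D$. In $\Sigma:={\rm M}_{a+b}(D)$ we have complementary idempotents $p$ and $q$ with $p\Sigma p=A_K$ and $q\Sigma q=B_K$.

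Let $U\subseteq p\Sigma q$ be the $A$-$B$-subbimodule generated by a $K$-basis of $p\Sigma q$. Likewise, let $V\subseteq q\Sigma p$ be the $B$-$A$-subbimodule generated by a $K$-basis of $q\Sigma p$. Both are finitely generated over $Z$, and so are $UV\subseteq A_K$ and $VU\subseteq B_K$. After multiplying $V$ by a nonzero element of $Z$, we can assume that $UV\subseteq A$ and $VU\subseteq B$. Then
$$
\Lambda:=\left(\begin{array}{cc}A&U\\ V&B\end{array}\right)
$$
is a finite $Z$-subalgebra of $\Sigma$ with $\Lambda_K=\Sigma$, $p\Lambda p=A$ and $q\Lambda q=B$.

Since $\Sigma$ is simple, $\Sigma p\Sigma=\Sigma=\Sigma q\Sigma$. Thus each of the ideals $\Lambda p\Lambda$ and $\Lambda q\Lambda$ contains a nonzero element of $Z$, and both quotients are controlled by \eqref{hyp}. By Lemma~\ref{corner}, each of $A$ and $B$ is controlled if and only if $\Lambda$ is.
\end{proof}

\subsection{Comparison with the centre}

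An order need not be perfect as a $Z$-module, so restriction of scalars need not give a map $E(A)\to E(Z)$. We use the regular representation $A\to\End_Z(A)$ in its place.

\begin{proposition}\label{centre}
Assume \eqref{hyp}. If $E$ is rational and $Z$ is controlled, then every $Z$-order is controlled.
\end{proposition}
\begin{proof}
Let $A$ be a $Z$-order, and put $r:=\dim_KA_K$ and $P:=\End_Z(A)$. Then $P$ is a $Z$-order with $P_K\cong{\rm M}_r(K)$. By Proposition~\ref{change}, applied to $P$ and $Z$, the algebra $P$ is controlled.

Let $N$ be the quotient of $A\otimes_ZA$ by its $Z$-torsion. It is a $P$-$A$-bimodule, where $P$ acts on the first factor and $A$ acts by right multiplication on the second. Left multiplication $A\to P$ makes $N$ an $A$-bimodule. Consider the finite $Z$-algebra of right-module endomorphisms
$$
\Lambda:=\End_A(A\oplus N),
$$
and let $p\in\Lambda$ be the projection onto $A$. Then $p\Lambda p=A$. The algebra $\Lambda_K=\End_{A_K}(A_K\oplus N_K)$ is simple, so $\Lambda/\Lambda p\Lambda$ is controlled by \eqref{hyp}.

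For a right $A$-module $M$, let $\widehat{M}$ denote the right $\Lambda$-module $\Hom_A(A\oplus N,M)$. The modules $\widehat{A}=p\Lambda$ and $\widehat{N}=(1-p)\Lambda$ are finitely generated and projective. By Lemma~\ref{corner}, the cofibre of
$$
j:=E(\widehat{A}):E(A)\longrightarrow E(\Lambda)
$$
belongs to $\cT$. In view of Lemma~\ref{retract}, it remains to factor $j$ through an object of $\cT$.

The algebra $A_K\otimes_KA_K^{\rm op}$ is isomorphic to ${\rm M}_r(K)$, and $A_K$ is its simple module. Since $\dim_KN_K=r^2$, the bimodule $N_K$ is isomorphic to $A_K^{\oplus r}$. Clearing denominators, we get an injective map of $A$-bimodules $u:A^{\oplus r}\to N$ whose cokernel is killed by some nonzero $s\in Z$. The functor $M\mapsto\widehat{M}$ is left exact, so $u$ induces an exact sequence of $A$-$\Lambda$-bimodules
\begin{equation}\label{ses}
0\longrightarrow\widehat{A}^{\oplus r}\longrightarrow\widehat{N}\longrightarrow Q\longrightarrow0,
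\qquad Q\subseteq\Hom_A(A\oplus N,{\rm coker}\,u).
\end{equation}
It follows that $Q$ is perfect over $\Lambda$ and that $sQ=0$. Applying \eqref{additivity} to \eqref{ses}, we obtain
$$
r\cdot j\simeq E(\widehat{N})-E(Q).
$$
Here $\widehat{N}$ is a $P$-$\Lambda$-bimodule and $Q$ is an $(A/sA)$-$\Lambda$-bimodule. Therefore $r\cdot j$ factors through $E(P)\oplus E(A/sA)$, which belongs to $\cT$. As $r$ acts invertibly, so does $j$ factor through this object.
\end{proof}

\subsection{Comparison with a skew group algebra}

Over $\CC$, we can avoid inverting $r$ if we allow finite groups. For a group $G$ acting on a commutative algebra $R$, not necessarily faithfully, we denote the skew group algebra by $R\rtimes G$.

\begin{proposition}\label{skew}
Assume \eqref{hyp} and $k=\CC$. Suppose that $R\rtimes G$ is controlled for every commutative affine domain $R$ with an action of a finite group $G$. Then every $Z$-order is controlled.
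\end{proposition}
\begin{proof}
Let $A$ be a $Z$-order, and let $n\geq1$ annihilate its Brauer class $\alpha$. By the Kummer sequence, $\alpha$ comes from the Galois cohomology group $H^2(K,\mu_n)$. The Galois action on $\mu_n\subset\CC^\times$ is trivial, and every class in this group is inflated from a finite quotient of the absolute Galois group \cite{serre}. Hence there are a finite Galois extension $L/K$ with group $\Gamma$ and a normalized cocycle $c:\Gamma\times\Gamma\to\mu_n$ such that $\alpha$ is the class of the crossed product
\begin{equation}\label{crossed}
\bigoplus_{g\in\Gamma}Lu_g,\qquad u_gx=g(x)u_g,\qquad u_gu_h=c(g,h)u_{gh}.
\end{equation}

Let $R$ be the integral closure of $Z$ in $L$. It is a $\Gamma$-stable affine domain, finite over $Z$, with $R_K=L$. Because the values of $c$ are constants,
$$
B:=\bigoplus_{g\in\Gamma}Ru_g
$$
is a $Z$-order in \eqref{crossed}. The elements $\zeta u_g$, for $\zeta\in\mu_n$ and $g\in\Gamma$, form a finite group $G$, which acts on $R$ through its quotient $\Gamma$.

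Write $[\zeta]$ for the element of $R\rtimes G$ corresponding to $\zeta u_1\in G$. These elements are central, so
$$
e:=\frac1n\sum_{\zeta\in\mu_n}\zeta^{-1}[\zeta]
$$
is a central idempotent. The factor $e(R\rtimes G)$ is the quotient of $R\rtimes G$ by the relations $[\zeta]=\zeta$, which is $B$. Thus $B$ is a direct factor of a controlled algebra, and $A$ is controlled by Proposition~\ref{change}.
\end{proof}

\section{The Chern character of a PI algebra}

\subsection{Reduction to commutative algebras and finite groups}\label{sec:red}

We call an algebra \emph{module-finite} if it is a finite $Z$-algebra for some commutative affine algebra $Z$. Its centre is then finite over $Z$, and hence affine. We define its \emph{dimension} to be the Krull dimension of its centre, so that a finite $Z$-algebra has dimension at most $\dim Z$.

We use the following classical facts about an affine PI algebra $A$.
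\begin{enumerate}
\item[(P1)] The prime radical of $A$ is nilpotent (Razmyslov, Kemer, Braun \cite{braun}).
\item[(P2)] The semiprime ideals of $A$ satisfy the ascending chain condition \cite[Section 4.5]{rowen}.
\item[(P3)] If $A$ is prime, it is contained in a module-finite algebra $T$, its trace ring, and some nonzero ideal of $T$ is contained in $A$ \cite[Section 13.9]{mr}.
\item[(P4)] If $A$ is prime, its centre $Z$ is a domain, $A$ is torsion-free over $Z$, and $A\otimes_ZK$ is central simple over the fraction field $K$ of $Z$ \cite[Section 13.6]{mr}.
\end{enumerate}

\begin{lemma}\label{prime}
If an affine PI algebra is not controlled, then it has a prime quotient $A$ such that $A$ is not controlled, but $A/I$ is controlled for every nonzero ideal $I$.
\end{lemma}
\begin{proof}
By (P1) and Theorem~\ref{excision}(1), an affine PI algebra is controlled if and only if its quotient by the prime radical is. Hence the given algebra has a semiprime quotient that is not controlled. By (P2), we can choose such a quotient $A$ with maximal kernel. If $I\neq0$ is an ideal of $A$, then the quotient of $A/I$ by its prime radical is controlled by maximality, and therefore so is $A/I$.

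Suppose that $A$ is not prime. Then there are nonzero ideals $I$ and $J$ with $IJ=0$. Since $A$ is semiprime and $(I\cap J)^2=0$, we have $I\cap J=0$. Thus $A\to A/J$ maps $I$ isomorphically onto an ideal. The algebras $A/I$, $A/J$ and $A/(I+J)$ are controlled, so $A$ is controlled by Theorem~\ref{excision}(2). This is a contradiction.
\end{proof}

\begin{theorem}\label{reduction}
Let $E$ be a truncating invariant over a field $k$, and let $\cT$ be a thick subcategory of its target. Assume one of the following.
\begin{enumerate}
\item[(a)] $E$ is rational, and $E(Z)\in\cT$ for every commutative affine domain $Z$.
\item[(b)] $k=\CC$, and $E(R\rtimes G)\in\cT$ for every commutative affine domain $R$ with an action of a finite group $G$.
\end{enumerate}
Then $E(A)\in\cT$ for every affine PI algebra $A$.
\end{theorem}
\begin{proof}
We first show that all module-finite algebras are controlled. Otherwise, choose one that is not, of minimal dimension $d$. Its quotients are module-finite of dimension at most $d$, so by Lemma~\ref{prime} we can assume that it is prime. Call it $A$, and let $Z$ be its centre. By (P4), $Z$ is an affine domain of dimension $d$, and $A$ is a $Z$-order. A finite $Z$-algebra killed by a nonzero element of $Z$ is zero or has dimension less than $d$. Thus \eqref{hyp} holds. Now $A$ is controlled by Proposition~\ref{centre} in case (a), and by Proposition~\ref{skew} in case (b). This is a contradiction.

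Next, suppose that some affine PI algebra is not controlled, and let $A$ be a prime quotient as in Lemma~\ref{prime}. By (P3), there are a module-finite algebra $T\supseteq A$ and a nonzero ideal $I$ of $T$ contained in $A$. The algebras $T$ and $T/I$ are controlled by the first part of the proof, and $A/I$ is controlled by the choice of $A$. Hence $A$ is controlled by Theorem~\ref{excision}(2), which is again a contradiction.
\end{proof}

\begin{corollary}
The periodic cyclic homology groups of an affine PI algebra over a field of characteristic zero are finite dimensional.
\end{corollary}
\begin{proof}
By Goodwillie's theorem \cite{good}, $\HP$ is a truncating invariant with values in complexes of $k$-vector spaces. For a commutative affine algebra, it is the $2$-periodic form of algebraic de Rham cohomology \cite{ft}, which has finite total dimension \cite{hart}. Apply Theorem~\ref{reduction}(a) to the thick subcategory of complexes with finite-dimensional homology in each degree.
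\end{proof}

\subsection{The lattice theorem}

From now on, $k=\CC$. We use the following known results.
\begin{enumerate}
\item[(K1)] $\Ktop$ is a localizing invariant with values in spectra, and \eqref{ch} is induced by a natural transformation $\Ktop\otimes\CC\to\HP$ \cite{blanc}. Both $\Ktop$ and $\HP$ are truncating \cite{kon,good}.
\item[(K2)] The map \eqref{ch} is an isomorphism for $\Perf(X)$ whenever $X$ is a separated scheme of finite type over $\CC$ \cite{blanc,kon}. (See also \cite{khan}.)
\item[(K3)] If a finite group $G$ acts on a smooth quasi-projective scheme $Y$, then $\Ktop(\Perf([Y/G]))$ is the equivariant complex K-theory of $Y(\CC)$ \cite{hlp}.
\item[(K4)] Truncating invariants satisfy cdh descent on quotient stacks by finite groups \cite{es}. Specifically, let $Y'\to Y$ be a proper $G$-map of quasi-projective schemes that is an isomorphism away from a $G$-stable closed subscheme $W\subseteq Y$, and let $W'$ be the preimage of $W$. Then applying $E(\Perf([-/G]))$ to the square formed by $W'$, $Y'$, $W$ and $Y$ gives a cartesian square.
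\end{enumerate}

\begin{lemma}\label{orbifold}
If a finite group $G$ acts on a quasi-projective scheme $Y$, then the groups $\Ktop_n(\Perf([Y/G]))$ are finitely generated.
\end{lemma}
\begin{proof}
If $Y$ is smooth, this follows from (K3), because the semialgebraic $G$-set $Y(\CC)$ has the equivariant homotopy type of a finite $G$-CW complex \cite{ps}.

In general, we argue by induction on $\dim Y$. Applying (K4) with $Y'=\emptyset$ and $W=Y_{\rm red}$, we can assume that $Y$ is reduced. Choose a projective $G$-equivariant resolution $Y'\to Y$ that is an isomorphism away from the singular locus $W$ \cite{bm}. Both $W$ and its preimage have smaller dimension than $Y$. The claim now follows from the long exact sequence of the square in (K4).
\end{proof}

We say that a dg category $\mathcal{C}$ has the \emph{lattice property} if all groups $\Ktop_n(\mathcal{C})$ are finitely generated and \eqref{ch} is an isomorphism. Put
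$$
F:={\rm fib}\big(\Ktop\otimes\CC\longrightarrow\HP\big).
$$
By (K1), $F$ is a rational truncating invariant. It vanishes on $\mathcal{C}$ exactly when \eqref{ch} is an isomorphism.

\begin{theorem}[Lattice theorem for PI algebras]\label{main}
Let $A$ be a finitely generated complex PI algebra or, more generally, a connective complex dg algebra such that $H_0(A)$ is one. Then, for every $n$, the abelian group $\Ktop_n(A)$ is finitely generated, and
$$
{\rm ch}:\Ktop_n(A)\otimes\CC\longrightarrow\HP_n(A)
$$
is an isomorphism.
\end{theorem}
\begin{proof}
Since $\Ktop$ and $F$ are truncating, we can replace $A$ by $H_0(A)$. By (K2), the invariant $F$ vanishes on commutative affine domains. Theorem~\ref{reduction}(a), with $E=F$ and $\cT=0$, gives $F(A)=0$.

Now let $E=\Ktop$, and let $\cT$ consist of the spectra whose homotopy groups are all finitely generated. For a finite group $G$ acting on a commutative affine domain $R$, the order of $G$ is invertible in $R$, so that
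$$
\Perf(R\rtimes G)\simeq\Perf([{\rm Spec}(R)/G]).
$$
By Lemma~\ref{orbifold}, the hypothesis of Theorem~\ref{reduction}(b) holds. Hence $\Ktop(A)\in\cT$.
\end{proof}

The algebraic Chern character factors through $\Ktop$ \cite{blanc}. We therefore obtain a consequence that does not mention topological K-theory.

\begin{corollary}
For a finitely generated complex PI algebra $A$, the image of the Chern character ${\rm K}_n(A)\to\HP_n(A)$ is a finitely generated discrete subgroup of a finite-dimensional complex vector space.
\end{corollary}

\subsection{Noncommutative varieties}

For a quasi-coherent sheaf $\cA$ of dg algebras on a scheme $X$, we denote by $\Perf(X,\cA)$ the category of locally perfect complexes of $\cA$-modules.

\begin{corollary}\label{sheaves}
Let $X$ be a separated scheme of finite type over $\CC$. Let $\cA$ be a quasi-coherent sheaf of connective dg $\mathcal{O}_X$-algebras such that $H_0(\cA)(U)$ is an affine PI algebra for every affine open $U\subseteq X$. Then $\Perf(X,\cA)$ and all its admissible subcategories have the lattice property. In particular, this holds for every coherent sheaf of $\mathcal{O}_X$-algebras.
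\end{corollary}
\begin{proof}
For every localizing invariant $E$, the presheaf $U\mapsto E(\Perf(U,\cA|_U))$ has the Mayer--Vietoris property for open covers \cite{tt}, \cite[Appendix A]{cmnn}. We argue by induction on the number $m$ of members of an affine open cover $X=U_1\cup\dots\cup U_m$. The case $m=1$ is Theorem~\ref{main}.

For $m>1$, put $U:=U_1\cup\dots\cup U_{m-1}$. Since $X$ is separated, $U\cap U_m$ is covered by $m-1$ affine open sets. Thus the lattice property holds over $U$, $U_m$ and $U\cap U_m$. The Mayer--Vietoris sequences for $F$ and $\Ktop$ give it over $X$.

Finally, the value of a localizing invariant on an admissible subcategory is a retract of its value on the whole category. Both the vanishing of $F$ and the finite generation of the groups $\Ktop_n$ pass to retracts.
\end{proof}

\end{document}
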